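# The Whittaker–Plancherel theorem for arbitrary unitary representations of a maximal unipotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group over a non-archimedean local field, and let $U$ be the unipotent radical of a minimal parabolic subgroup. Delorme proved the Plancherel formula and the Schwartz-space isomorphism for $\operatorname{Ind}_U^G\psi$, where $\psi$ is a nondegenerate character. We extend both to nondegenerate unitary representations of $U$ of any dimension. Outside characteristics 2 and 3 we then decompose $\operatorname{Ind}_U^G\tau$ for every unitary $\tau$ and show that its spectrum is absolutely continuous with respect to Harish-Chandra's Plancherel measure. In characteristic zero this gives the Plancherel formula for the generalized Gelfand–Graev representation of every nilpotent orbit.

## 1. Introduction

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue cardinality $q$. Let $G$ be the group of $F$-points of a connected reductive group. Fix a maximal split torus $A_0$, a minimal parabolic subgroup $P_0=M_0U$ with $M_0=Z_G(A_0)$, and a special maximal compact subgroup $K$ adapted to $A_0$. Let $\Delta$ be the set of simple roots. For $\alpha\in\Delta$, let $U_\alpha$ be the root group, including its $2\alpha$-part.

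For a unitary representation $(\tau,H)$ of $U$ on a separable Hilbert space, put
$$\Pi=\operatorname{Ind}_U^G\tau=\{f:G\to H:\ f(ug)=\tau(u)f(g),\ \|f(\cdot)\|\in L^2(U\backslash G)\}.$$

### 1.1. Previous results

When $\tau$ is a nondegenerate character, Delorme [D] proved that the Fourier–Whittaker transform is an isometric bijection from the Schwartz space onto the smooth invariant sections over the tempered spectrum. The $L^2$ decomposition is also due to Sakellaridis–Venkatesh [SV, §6.3] and Tang [T]. See also Beuzart-Plessis [BP]. The real case is due to Harish-Chandra, Wallach and van den Ban; see [Wa].

The following results go beyond this case.

- Gan–Gomez [GG, Theorem 5] treat generic characters of the abelian radical of a Siegel parabolic of a classical group.
- Schwartz-space isomorphisms are known for a class of spherical varieties [DHS] and for a family of line bundles over spherical varieties [GGH].
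- Liu–Prasad [LP] study arbitrary characters of arbitrary unipotent subgroups. Their results concern the nonvanishing of twisted Jacquet modules, not the $L^2$ spectrum.

For general $\tau$, the only result I know is that $\Pi$ is tempered, because $U$ is amenable. This does not determine the spectral measure or the multiplicities, and it does not exclude singular spectrum.

### 1.2. The Plancherel formula

Call $\tau$ **nondegenerate** if $H^{U_\alpha}=0$ for every $\alpha\in\Delta$. For a character this is the usual condition.

Inner products are linear in the first variable. Let $P=MN$ be a standard parabolic subgroup with opposite $\bar P=M\bar N$. Put $U_M=U\cap M$, and let $A_M$ be the split centre of $M$. We take $du=du_M\,dn$. Let $(\sigma,E)$ be a smooth irreducible square-integrable representation of $M$, of formal degree $d_\sigma$.

Let $X$ be the compact torus of unitary unramified characters of $M$. Realize the normalized induced representations $\pi_\chi=i_{\bar P}^G(\sigma\otimes\chi)$, $\chi\in X$, on one space $I$ by restriction to $K$. Give $I$ the inner product $\int_N\langle x(n),y(n)\rangle\,dn$, which is a fixed multiple of the integral over $K$. Let $I^\circ\subset I$ consist of the functions supported in the open cell $\bar PN$. Put
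$$\mathcal E=C^\infty(X)\otimes I,\qquad \mathcal E^\circ=C^\infty(X)\otimes I^\circ .$$
The group $G$ acts on $\mathcal E$ pointwise through $\pi_\chi$, and $P$ preserves $\mathcal E^\circ$.

Let $\Gamma$ be the finite group of maps $\chi\mapsto\chi_0\cdot w\chi$, where $w\in N_G(M)/M$, $\chi_0\in X$ and $w\sigma\simeq\sigma\otimes\chi_0$. There is a $\Gamma$-stable open conull set $X'\subset X$ on which $\Gamma$ acts freely and $\pi_\chi$ is irreducible. We choose it so that rescaling the standard intertwining operators gives unitary equivalences $A_\gamma(\chi):\pi_\chi\to\pi_{\gamma\chi}$, smooth in $\chi\in X'$ [W, IV].

Let $\Theta$ contain one pair $(P,\sigma)$ for each class of $(M,\sigma)$ under conjugation and twisting by $X$. We write $\sigma\in\Theta$ and usually suppress the dependence of $X,\Gamma,I$ on $\sigma$. Harish-Chandra's Plancherel measure $\mu$ on $X$ is $\Gamma$-invariant and has a smooth density, positive almost everywhere. It is normalized by
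$$\varphi(1)=\sum_{\sigma\in\Theta}|\Gamma|^{-1}\int_X\operatorname{tr}\pi_\chi(\varphi)\,d\mu(\chi).$$

The multiplicity space $\mathrm{Wh}(\sigma)=\mathrm{Wh}_\tau(\sigma)$ consists of those $\eta\in\operatorname{Hom}_{U_M}(E,H)$ for which all the functions $\|\eta(\sigma(m)\xi)\|$, $\xi\in E$, are square-integrable on $A_MU_M\backslash M$. Schur's lemma defines an inner product on it by
$$\langle\eta,\eta'\rangle\langle\xi,\xi'\rangle=d_\sigma\int_{A_MU_M\backslash M}\langle\eta(\sigma(m)\xi),\eta'(\sigma(m)\xi')\rangle\,dm .$$
It is a Hilbert space (Lemma 2), and it is unchanged by twisting $\sigma$ by $X$. Define the Jacquet integral
$$\mathcal J_\chi(\eta\otimes y)=\int_N\tau(n)^{-1}\eta(y(n))\,dn\in H\qquad(y\in I^\circ),$$
where $y$ is regarded as a vector of $\pi_\chi$. Finally put $\mathcal H_\sigma=L^2(X,\mu;\mathrm{Wh}(\sigma)\hat\otimes I)$, using the Hilbert completion of the tensor product.

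**Theorem A.** *Let $\tau$ be nondegenerate, and let $F$ have any characteristic.*

1. *There is a unique bounded $G$-map $\mathcal W_\sigma:\mathcal H_\sigma\to\Pi$ such that*
$$\mathcal W_\sigma(\eta\otimes y)(1)=\int_X\mathcal J_\chi(\eta\otimes y(\chi))\,d\mu(\chi)\qquad(\eta\in \mathrm{Wh}(\sigma),\ y\in\mathcal E^\circ).$$
2. *There are measurable families of unitary operators $B_\gamma(\chi)$ on $\mathrm{Wh}(\sigma)$ such that*
$$(C_\gamma\Phi)(\gamma\chi)=(B_\gamma(\chi)\otimes A_\gamma(\chi))\Phi(\chi)$$
*defines an action of $\Gamma$ on $\mathcal H_\sigma$ with $\mathcal W_\sigma C_\gamma=\mathcal W_\sigma$.*
3. *Put $\mathcal F_\sigma=\mathcal W_\sigma^*$. Then $\mathcal F=(\mathcal F_\sigma)$ is an isomorphism of $\Pi$ onto $\widehat\bigoplus_\sigma\mathcal H_\sigma^\Gamma$, and*
$$\|f\|^2=\sum_\sigma|\Gamma|^{-1}\|\mathcal F_\sigma f\|^2,\qquad f=\sum_\sigma|\Gamma|^{-1}\mathcal W_\sigma\mathcal F_\sigma f .$$

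### 1.3. The Schwartz space

Choose a cocharacter $\lambda$ of $A_0$ with $\langle\alpha,\lambda\rangle=h>0$ for all $\alpha\in\Delta$, and put $t=\lambda(\varpi^{-1})$. Choose a compact open subgroup $U(0)$ of $U$ with $U(0)\subset tU(0)t^{-1}$. Put $U(n)=t^nU(0)t^{-n}$, rounding $n$ down if it is not an integer. For a subgroup $Y\subset U$, put $Y(n)=Y\cap U(n)$. Write $e_Y$ for averaging over a compact group $Y$.

A **Schwartz model** of $\tau$ is a dense $U$-stable subspace $V\subset H$, with a Fréchet topology for which the inclusion and the action are continuous, that satisfies three conditions. In them $p,p'$ denote continuous seminorms, $p$ is arbitrary, and $n\ge1$.

- **(V1)** There are $d,p'$ with $p(\tau(u)v)\le n^dp'(v)$ for all $n$ and all $u\in U(n)$.
- **(V2)** For every $d$ there is $p'$ with $p(v-e_{U(-n)}v)\le n^{-d}p'(v)$ for all $n$.
- **(V3)** For every $d$ there is $p'$ with $p(e_{U_\alpha(n)}v)\le n^{-d}p'(v)$ for all $n$ and all $\alpha\in\Delta$.

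For a nondegenerate character, $V=\mathbb C$ is a Schwartz model. Theorem C constructs one in general.

Put $\delta_0=\delta_{P_0}$ and $\delta_M=\delta_{P_0\cap M}$. Let $H_0$ be the Harish-Chandra homomorphism of $M_0$. For $m\in M_0$, put $|m|=1+\|H_0(m)\|$ and $|m|_M=\min_{z\in A_M}|mz|$.

Let $\mathcal C(V)$ be the space of smooth vectors $f\in\Pi$ with values in $V$ for which all the seminorms
$$\nu_{p,d}(f)=\sup_{m\in M_0,\,k\in K}|m|^d\delta_0(m)^{-1/2}p(f(mk))$$
are finite. Let $\mathrm{Wh}_V(\sigma)\subset\mathrm{Wh}(\sigma)$ be the Fréchet space of those $\eta\in\operatorname{Hom}_{U_M}(E,V)$ for which all the seminorms
$$\sup_{m\in M_0}|m|_M^d\,\delta_M(m)^{-1/2}p(\eta(\sigma(m)\xi))\qquad(\xi\in E)$$
are finite. Put
$$\mathcal S(V)=\bigoplus_{\sigma\in\Theta}C^\infty(X,\mathrm{Wh}_V(\sigma))\otimes I,\qquad \mathcal S(V)^{\rm inv}=\mathcal S(V)\cap\bigoplus_\sigma\mathcal H_\sigma^\Gamma .$$
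The vectors of $\mathcal C(V)$ or $\mathcal S(V)$ fixed by a compact open subgroup form a Fréchet space. We use the inductive limit topologies.

**Theorem B.** *Let $V$ be a Schwartz model of a nondegenerate $\tau$, in any characteristic.*

1. *$\mathcal F:\mathcal C(V)\to\mathcal S(V)^{\rm inv}$ is a topological isomorphism.*
2. *For every $\chi$, the map $\mathcal J_\chi$ extends to a $U$-map from $\mathrm{Wh}(\sigma)\otimes I$ to the continuous antidual of $V$, weakly smooth in $\chi$. For $\Phi_0\in \mathrm{Wh}(\sigma)\otimes I$, $f\in\mathcal C(V)$, $v\in V$ and a smooth vector $\Phi\in\mathcal H_\sigma$,*
$$\langle\Phi_0,\mathcal F_\sigma f(\chi)\rangle=\int_{U\backslash G}\langle\mathcal J_\chi(\pi_\chi(g)\Phi_0),f(g)\rangle\,dg,$$
$$\langle\mathcal W_\sigma\Phi(g),v\rangle=\int_X\langle\mathcal J_\chi(\pi_\chi(g)\Phi(\chi)),v\rangle\,d\mu(\chi).$$

The case $\dim H=1$ of Theorems A and B is the main theorem of [D]; see §5.4. We do not use that theorem.

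### 1.4. Arbitrary representations

Consider the condition

$(*)$ $\operatorname{Lie}U$ is generated by the root spaces $\mathfrak g_\alpha$, $\alpha\in\Delta$.

It holds whenever the Chevalley structure constants are nonzero in $F$. In particular it holds if $\operatorname{char}F\ne2,3$, or if the absolute root system is simply laced.

**Theorem C.** *Assume $(*)$.*

1. *Every nondegenerate $\tau$ has a Schwartz model.*
2. *Let $\tau$ be any unitary representation of $U$. For $S\subset\Delta$, let $P_S=M_SN_S$ be the standard parabolic whose Levi has simple roots $S$. Then $\tau=\bigoplus_S\tau_S$, where $\tau_S$ is trivial on $N_S$ and nondegenerate on $U\cap M_S$, and*
$$\operatorname{Ind}_U^G\tau\simeq\bigoplus_{S\subset\Delta}\ \widehat{\bigoplus_{\sigma\in\Theta^{M_S}}}\ \int^\oplus_{X/\Gamma^{M_S}}\mathrm{Wh}_{\tau_S}(\sigma)\hat\otimes\pi_\chi\,d\chi .$$
*Here $\Theta^{M_S}$ and $\Gamma^{M_S}$ are formed in $M_S$, while $\pi_\chi$ is induced to $G$.*
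3. *Any representation of $G$ unitarily induced from a closed subgroup of $U$ embeds in a multiple of $L^2(G)$. Its multiplicity function is almost everywhere constant on each family $\{\pi_\chi\}_{\chi\in X}$.*

Now let $\operatorname{char}F=0$. Let $(\mathsf e,\mathsf h,\mathsf f)$ be an $\mathfrak{sl}_2$-triple, conjugated so that $\mathsf h\in\operatorname{Lie}A_0$ is dominant, and grade $\mathfrak g$ by $\operatorname{ad}\mathsf h$. Fix a nondegenerate invariant form $\kappa$ on $\mathfrak g$ and a nontrivial character $\psi_F$ of $F$. Let $\rho$ be the irreducible unitary representation of $U'=\exp\mathfrak g_{\ge1}$ in which $\exp Z$ acts by $\psi_F(\kappa(\mathsf f,Z))$ for $Z\in\mathfrak g_{\ge2}$. Then $\operatorname{Ind}_{U'}^G\rho$ is the unitary generalized Gelfand–Graev representation of the orbit of $\mathsf f$.

**Corollary D.** *For every nilpotent orbit, $\tau=\operatorname{Ind}_{U'}^U\rho$ is nondegenerate. Hence Theorems A and B apply to $\operatorname{Ind}_{U'}^G\rho$.*

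As in [D], the formula reduces all multiplicities to those of discrete series of Levi subgroups. We do not classify the $\sigma$ with $\mathrm{Wh}(\sigma)\neq0$.

### 1.5. Method

The proof in [D] uses finite multiplicities and the fact that only the open Bruhat cell supports Whittaker functionals. Neither holds in our generality. The replacement is Proposition 3: under iteration of one Hecke operator, the mass carried by the smaller cells tends to zero. This is an analytic version of the Bruhat-cell arguments of Rodier, Casselman–Shalika [CS] and Bernstein–Zelevinsky [BZ]. The Hecke operator is the one from Jacquet's and Casselman's theory of Jacquet modules [C]. The idea of integrating Harish-Chandra's formula over $U$ appears in [Wa], [SV] and [BP].

## 2. Preliminaries

### 2.1. Structure and estimates

Call a compact open subgroup $J$ *good* if it is normal in $K$ and has an Iwahori factorization $J=J_{\bar N}J_MJ_N$ for every standard $P$, with the usual contraction properties under $A_M$. Good subgroups form a basis of neighbourhoods of $1$ [C, Proposition 1.4.4].

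Put $\varsigma(g)=1+\log\|g\|$. There is an integer $C$ such that, for $m\in M_0$, $u\in U$, $k\in\mathbb Z$ and $n\ge1$,
$$u\in U(C\varsigma(mu)),\qquad mU(k)m^{-1}\subset U(k+C|m|),\qquad uU(-Cn)u^{-1}\subset U(-n)\ \text{ if }u\in U(n).\tag{1}$$
To see this, take a faithful representation in which $t$ is diagonal. Then $M_0$ is block diagonal and $U$ is block unipotent. Conjugation by $t$ multiplies each nonzero entry of $u-1$ by a negative power of $\varpi$.

The Harish-Chandra Schwartz algebra $\mathcal C(G)$ has seminorms $\|\varphi\|_d=\sup|\varphi|\,\Xi^{-1}\varsigma^d$. By [W, II.4.5], for every $d$ there is $d'$ with
$$\int_U\Xi(mu)\varsigma(mu)^{-d'}du\ll\delta_0(m)^{-1/2}|m|^{-d}\qquad(m\in M_0).\tag{2}$$

Write $\tilde f(m,g)=\delta_0(m)^{-1/2}f(mg)$, and let $g$ run over any set of representatives of the finite set $P_0\backslash G/J$. The squared norm on $\Pi^J$ is a positive linear combination of the integrals $\int_{M_0}\|\tilde f(m,g)\|^2dm$. By (1) and (V1), the seminorms $\sup_m|m|^dp(\tilde f(m,g))$ define the topology of $\mathcal C(V)^J$, and $G$ acts on $\mathcal C(V)$ by continuous operators.

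### 2.2. Harish-Chandra's theorem

For $x,y\in\mathcal E$, put
$$\phi_{x,y}(g)=\int_X\langle x(\chi),\pi_\chi(g)y(\chi)\rangle\,d\mu(\chi).$$
We use the Plancherel theorem for $\mathcal C(G)$ in the following form [W, VI.3, VII, VIII.1].

- For each $J$, only finitely many $\sigma\in\Theta$ have $I^J\ne0$. The algebra $\mathcal C(G)$ acts on $\mathcal E$.
- We have $\phi_{x,y}\in\mathcal C(G)$, continuously in $x,y\in\mathcal E^J$. As $\sigma$ varies, these functions span $\mathcal C(G)$.
- The function $\phi_{x,y}$ acts by zero in the families attached to the other elements of $\Theta$. For $\chi\in X'$, writing $xy^*=\langle\cdot,y\rangle x$,
$$\pi_\chi(\phi_{x,y})=\sum_{\gamma\in\Gamma}A_\gamma(\chi)^{-1}\,x(\gamma\chi)y(\gamma\chi)^*\,A_\gamma(\chi).\tag{3}$$

Write $\varphi^g(g')=\varphi(g'g)$. For $z\in C^\infty(X)$, the definition gives
$$\phi_{x,y}^*=\phi_{y,x},\quad \varphi*\phi_{x,y}=\phi_{\varphi x,y},\quad \phi_{x,y}*\varphi=\phi_{x,\varphi^*y},\quad \phi_{x,y}^g=\phi_{x,gy},\quad\phi_{zx,y}=\phi_{x,\bar zy}.$$

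The algebra $\mathcal C(G)$ embeds continuously in $C_r^*(G)$. By the Plancherel formula, norms and positivity in $C_r^*(G)$ can be tested on the $\pi_\chi$ with $\sigma\in\Theta$ and $\chi\in X'$. Since $U$ is amenable, $\Pi$ is a representation of $C_r^*(G)$. In particular,
$$\|\Pi(\phi_{x,y})\|\le|\Gamma|\sup_\chi\|x(\chi)\|\,\|y(\chi)\|.\tag{4}$$

### 2.3. Integration over $U$

For $\varphi\in\mathcal C(G)$, $v\in H$ and $\xi,\xi'\in E$, put
$$\Lambda_v\varphi(g)=\int_U\varphi(g^{-1}u)\tau(u)v\,du,\qquad \eta_{\xi,v}(\xi')=\int_{U_M}\langle\sigma(u)\xi',\xi\rangle\tau(u)^{-1}v\,du .$$

**Lemma 1.** *Let $V$ be a Schwartz model, or let $V=H$. Let $\nu$ and $\beta$ be defining seminorms of $\mathcal C(V)$ and $\mathrm{Wh}_V(\sigma)$, and fix $\xi\in E$. There are $d',p'$ such that, for $m_1\in M_0$ and $v\in V$,*
$$\nu(\Lambda_v\varphi^{m_1})\ll\delta_0(m_1)^{1/2}|m_1|^{d'}\|\varphi\|_{d'}\,p'(v),\tag{5}$$
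$$\beta(\eta_{\sigma(m_1)\xi,v})\ll\delta_M(m_1)^{1/2}|m_1|^{d'}p'(v).\tag{6}$$
*The integrals converge absolutely, with the same bounds.*

*Proof.* We use only (V1), which also holds for $H$. A change of variable gives
$$\Lambda_v\varphi^{m_1}(mk)=\delta_0(m_1)\int_U\varphi(k^{-1}m^{-1}m_1u)\,\tau(m_1um_1^{-1})v\,du .$$
By (1) and (V1), we have $p(\tau(m_1um_1^{-1})v)\ll(|m_1|\,\varsigma(m^{-1}m_1u))^{d_0}p'(v)$ for some $d_0,p'$. Now (2) and $|m|\le|m_1|\,|m^{-1}m_1|$ give (5).

For (6), put $c(g)=\langle\xi',\sigma(g)\xi\rangle$. Then
$$\eta_{\sigma(m_1)\xi,v}(\sigma(m)\xi')=\int_{U_M}c(m^{-1}um_1)\tau(u)v\,du.$$
Let $M^1$ be the common kernel of the unramified characters of $M$. Choose a finite union $\mathfrak S$ of $M^1$-cosets with $A_M\mathfrak S=M$. Then $c1_{\mathfrak S}\in\mathcal C(M)$ [W, III.1]. Multiplying $m$ by an element of $A_M$, we may assume $m^{-1}m_1\in\mathfrak S$. Now apply (5) to $M$ and $c1_{\mathfrak S}$. ∎

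Thus $\Lambda_v$ is a continuous map $\mathcal C(G)\to\Pi$, equivariant for left translation. For $f\in\Pi$,
$$\Lambda_v(\varphi'*\varphi)=\Pi(\varphi')\Lambda_v\varphi,\qquad\langle f,\Lambda_v\varphi\rangle=\langle(\Pi(\varphi^*)f)(1),v\rangle .\tag{7}$$
If $f$ is smooth and compactly supported modulo $U$, then
$$\Pi(\varphi)f=\int_{U\backslash G}\Lambda_{f(g)}\varphi^g\,dg,\tag{8}$$
and this integral is a finite sum. For compactly supported $\varphi,\varphi'$, these identities follow by unfolding. They extend to $\mathcal C(G)$ by continuity.

**Lemma 2.** *For $\eta\in\mathrm{Wh}(\sigma)$ we have $\langle\eta,\eta_{\xi,v}\rangle=\langle\eta(\xi),v\rangle$. The space $\mathrm{Wh}(\sigma)$ is complete, and the $\eta_{\xi,v}$ with $v$ smooth span a dense subspace.*

*Proof.* By (6), the map $v\mapsto\eta_{\xi,v}$ is bounded from $H$ to $\mathrm{Wh}(\sigma)$. Let $\xi_0$ be a unit vector. Lemma 1 and Cauchy–Schwarz justify the unfolding
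$$\langle\eta,\eta_{\xi,v}\rangle=d_\sigma\int_{A_M\backslash M}\langle\eta(\sigma(m)\xi_0),v\rangle\,\overline{\langle\sigma(m)\xi_0,\xi\rangle}\,dm .$$
We may average the linear form $\langle\eta(\cdot),v\rangle$ over a compact open subgroup fixing $\xi$ without changing the integral. Schur orthogonality then gives $\langle\eta(\xi),v\rangle$.

Density follows from this formula. So does the boundedness of $\eta\mapsto\eta(\xi)$, which together with Fatou's lemma gives completeness. ∎

### 2.4. The open cell

For $y\in\mathcal E^\circ$ and $v\in H$, define a continuous function $j(y,v):X\to\mathrm{Wh}(\sigma)$ by
$$j(y,v)(\chi)=\int_N\eta_{y(\chi)(n),\,\tau(n)v}\,dn .$$
Lemma 2 gives $\langle\eta,j(y,v)\rangle=\langle\mathcal J_\chi(\eta\otimes y),v\rangle$. For $y,y'\in\mathcal E^\circ$ and every $\chi$,
$$\int_U\langle\pi_\chi(u)y',y\rangle\langle\tau(u)^{-1}v,v'\rangle\,du=\langle j(y,v),j(y',v')\rangle .\tag{9}$$
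Indeed, write the matrix coefficient as $\int_N\langle y'(nu),y(n)\rangle dn$ and substitute $nu=u_Mn'$. The left side becomes
$$\int_N\int_N\int_{U_M}\langle\sigma(u_M)y'(n'),y(n)\rangle\,\langle\tau(u_M)^{-1}\tau(n)v,\tau(n')v'\rangle\,du_M\,dn\,dn' .$$
This converges absolutely, uniformly in $\chi$, and equals the right side by Lemma 2.

Let $J$ be good and $\xi\in E^{J_M}$. Let $y_\xi\in I^J$ be the function supported on $\bar PJ=\bar PJ_N$ with $y_\xi(1)=\operatorname{vol}(J_N)^{-1}\xi$. We regard it as a constant element of $\mathcal E^\circ$. For $x\in I^J$ we have $\langle x,y_\xi\rangle=\langle x(1),\xi\rangle$. Hence the $K$-translates of the $y_\xi$ span $I^J$. For $m\in M$, the definitions give
$$j(my_\xi,v)(\chi)=\delta_P(m)^{1/2}\,\overline{\chi(m)}\;\eta_{\sigma(m)\xi,\;e_{mJ_Nm^{-1}}v}.\tag{10}$$
In particular, if $v$ is smooth and $J$ is small enough, then $j(y_\xi,v)=\eta_{\xi,v}$.

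## 3. Decay on the smaller Bruhat cells

In §§3–5, $\tau$ is nondegenerate. Fix $P$ and a good $J$. Choose $a\in A_M$ with $|\alpha(a)|>1$ for all roots $\alpha$ in $N$. Put $\theta=\delta_P(a)^{1/2}e_Jae_J$. On $J$-invariant functions, the Iwahori factorization gives
$$\theta^nf(g)=\frac{\delta_P(a)^{n/2}}{\operatorname{vol}(J_{\bar N})}\int_{J_{\bar N}}f(g\bar na^n)\,d\bar n .\tag{11}$$
Let $\omega(\chi)$ be the scalar, of modulus one, by which $a$ acts in $\sigma\otimes\chi$. For $x\in\mathcal E^J$, formula (11) gives $(\theta x)(1)=\omega\,x(1)$. Hence
$$\theta^*y_\xi=\bar\omega\,y_\xi,\qquad\phi_{x,y_\xi}*\theta=\phi_{\omega x,y_\xi}\quad(x\in\mathcal E).\tag{12}$$

Order the $(P_0,\bar P)$-double cosets $O_1,\dots,O_r$ so that each union $O_1\cup\dots\cup O_i$ is closed. Then $O_r=P\bar N$. Put
$$D_i=(O_1\cup\dots\cup O_i)J\quad(0\le i<r),\qquad D_r=G\setminus PJ .$$
These sets increase with $i$, because $PJ=PJ_{\bar N}\subset O_r$. Let $R_i$ be multiplication by the indicator function of $D_i$.

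By (11), if $f$ vanishes on $D_i$, then so does $\theta f$. For $i<r$ this holds because the cells are right $\bar P$-stable. For $i=r$ it holds because $aJ_{\bar N}a^{-1}\subset J_{\bar N}$. Thus $\theta$ is block triangular. Its diagonal blocks $\theta_i=(R_i-R_{i-1})\theta(R_i-R_{i-1})$ satisfy
$$\theta_i^n=R_i\theta^n(1-R_{i-1})\qquad(1\le i\le r,\ n\ge1).$$

**Proposition 3.**

1. *For $f\in\Pi^J$ and $1\le i\le r$, we have $\|\theta_i^nf\|\to0$ as $n\to\infty$.*
2. *Let $V$ be a Schwartz model. For every $d$ and every continuous seminorm $\nu$ on $\mathcal C(V)^J$, there is a continuous seminorm $\nu'$ with $\nu(R_r\theta^nf)\le n^{-d}\nu'(f)$ for all $n\ge1$.*

*Proof.* The set $G\setminus D_{r-1}$ is closed and contained in $P\bar N$. It therefore lies in $P$ times a compact subset of $\bar N$. Since $a$ contracts $\bar N$, formula (11) shows that $\theta_r$ is nilpotent.

Now let $i<r$, and let $f$ vanish on $D_{i-1}$. Write $O_i=P_0w\bar P$ with $w$ normalizing $A_0$. The set $D_i\setminus D_{i-1}$ is a finite union of double cosets $P_0gJ$ with $g\in w\bar P$. Fix such a $g$. Let $\bar U$ be the group opposite to $U$, and put
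$$b=waw^{-1},\qquad N'=w\bar Nw^{-1},\qquad N_+=N'\cap U,\qquad N_-=N'\cap\bar U .$$
The roots in $N'=N_+N_-$ are exactly those $\alpha$ with $|\alpha(b)|<1$.

Some simple root $\alpha$ has $U_\alpha\subset N_+$. Otherwise $|\alpha(b)|\ge1$ for all positive roots, so $w\bar Pw^{-1}$ contains $M_0\bar U$. It then equals $\bar P$, and $O_i$ is the open cell, contrary to $i<r$.

Write $g=n_0g'$ with $n_0\in N'$ and $g'\in wM$. Put $L=n_0g'J_{\bar N}g'^{-1}$, a compact open subset of $N'$. For $m\in M_0$, formula (11) becomes
$$\theta^nf(mg)=\frac{\delta_P(a)^{n/2}}{\operatorname{vol}L}\int_Lf(mlb^ng')\,dl .$$

The set $O_i\setminus D_{i-1}$ is closed in $G$, hence compact modulo $P_0$. The map $l_-\mapsto P_0l_-g'$ is a closed embedding of $N_-$ in $P_0\backslash O_i$. Indeed, its image is an $\bar N$-orbit, and these orbits are the fibres of the projection to $(w^{-1}P_0w\cap M)\backslash M$. So there is a compact set $L_-\subset N_-$, independent of $f$, such that $f$ vanishes on $P_0l_-g'$ for $l_-\notin L_-$.

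Substitute $l=l_+b^nl_-b^{-n}$. Let $\delta_\pm$ be the modulus of conjugation by $b$ on $N_\pm$. The Jacobian is $\delta_-^n$. Also $\delta_P(a)=(\delta_+\delta_-)^{-1}$ and $\delta_0(b)=\delta_+/\delta_-$. Therefore
$$\widetilde{\theta^nf}(m,g)=\frac1{\operatorname{vol}L}\int_{L_-}\int_{N_+}1_L(l_+b^nl_-b^{-n})\,\tau(ml_+m^{-1})\,\tilde f(mb^n,l_-g')\,dl_+\,dl_- .$$

The function $(l_+,l_-)\mapsto1_L(l_+l_-)$ is locally constant with compact support. Thus $l_+$ stays in a fixed compact set. Moreover, the indicator is right invariant in $l_+$ under a fixed compact open subgroup $L_+\subset N_+$. Choose a finite set $\mathcal G$ with $L_-g'\subset\mathcal GJ$. For every compact subgroup $Y\subset mL_+m^{-1}$ we obtain
$$\|\widetilde{\theta^nf}(m,g)\|\ll\sum_{g''\in\mathcal G}\|e_Y\tilde f(mb^n,g'')\|.\tag{13}$$
In the setting of part 2, (1) and (V1) likewise give
$$p\big(\widetilde{\theta^nf}(m,g)\big)\ll|m|^{d_0}\sum_{g''\in\mathcal G}p'\big(e_Y\tilde f(mb^n,g'')\big).\tag{14}$$
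The constants are independent of $n,m,f$ and $Y$.

Put $m'=mb^n$. Since $b^{-1}$ expands $U_\alpha$, there are $c,C>0$ with
$$mL_+m^{-1}=m'b^{-n}L_+b^nm'^{-1}\supset U_\alpha(2cn-C|m'|).$$

For part 1, take $Y=U_\alpha(2cn-C|m'|)$ in (13), square, and integrate over $m'\in M_0$. The projections $e_{U_\alpha(k)}$ decrease strongly to the projection onto $H^{U_\alpha}=0$. The integral therefore tends to zero by dominated convergence.

For part 2, note that $|m|\ll n+|m'|$. If $C|m'|\le cn$, take $Y=U_\alpha(cn)$ in (14) and use (V3). Otherwise take $Y=1$ and use the rapid decay of $\tilde f$ in $m'$. In both cases we get the asserted estimate with $\theta_i^n$ in place of $R_r\theta^n$.

Finally, expand $R_r\theta^n=(R_r\theta R_r)^n$ in blocks. It is a sum of $O(n^r)$ products. Each product has fewer than $r$ off-diagonal blocks and at most $r$ powers of diagonal blocks. One of these powers has exponent at least $n/r-1$, and the other factors range over equicontinuous families. This proves part 2. ∎

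## 4. Proof of Theorem A

For $x\in\mathcal E$, $y\in\mathcal E^\circ$ and $v\in H$, put $T(x,y,v)=\Lambda_v\phi_{x,y}\in\Pi$. This is $G$-equivariant in $x$. If $y'\in\mathcal E^\circ$, then (9) gives
$$\langle T(y',y,v)(1),v'\rangle=\int_X\langle j(y,v),j(y',v')\rangle\,d\mu .\tag{15}$$
By (7),
$$\langle T(x,y,v),T(x',y',v')\rangle=\langle T(\phi_{y',x'}x,\,y,\,v)(1),v'\rangle .\tag{16}$$
The same identity shows that vectors $T$ attached to different elements of $\Theta$ are orthogonal.

Choose an open set $\Omega_0\subset X'$ whose $\Gamma$-translates are disjoint and have conull union. Below, $\Omega$ denotes any one of these translates. Put $\mathcal E_\Omega=C_c^\infty(\Omega)\otimes I$, and let $\mathcal H_\Omega\subset\mathcal H_\sigma$ consist of the functions vanishing off $\Omega$.

**Step 1: isometries.** If $x,x'\in\mathcal E_\Omega$, then (3) gives $\phi_{y',x'}x=\langle x,x'\rangle y'$, pointwise on $X$. By (15) and (16),
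$$\langle T(x,y,v),T(x',y',v')\rangle=\int_X\langle j(y,v),j(y',v')\rangle\langle x,x'\rangle\,d\mu .$$
By Lemma 2 and (10), the vectors $j(y,v)\otimes x$ span a dense subspace of $\mathcal H_\Omega$. Hence $j(y,v)\otimes x\mapsto T(x,y,v)$ extends to an isometric $G$-map $\mathcal W_\Omega:\mathcal H_\Omega\to\Pi$. Define $\mathcal W_\sigma=\sum_\Omega\mathcal W_\Omega$ on $\mathcal H_\sigma=\bigoplus_\Omega\mathcal H_\Omega$.

**Step 2: the omitted null set contributes nothing.** We claim that
$$T(x,y,v)=\mathcal W_\sigma(j(y,v)\otimes x)\qquad\text{for all }x\in\mathcal E.\tag{17}$$
Any operators $S_\gamma$ satisfy $(\sum S_\gamma)^*(\sum S_\gamma)\le|\Gamma|\sum S_\gamma^*S_\gamma$. Applying this to (3), we obtain
$$\phi_{x,y}^**\phi_{x,y}\le|\Gamma|\,\phi_{\|x\|^2y,\,y}\quad\text{in }C_r^*(G),$$
where $\|x\|^2$ is the function $\chi\mapsto\|x(\chi)\|^2$. Evaluate both sides as quadratic forms at $\Lambda_ve_J$, where $J$ fixes $y$. By (7) and (15),
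$$\|T(x,y,v)\|^2\le|\Gamma|\int_X\|x\|^2\,\|j(y,v)\|^2\,d\mu .$$
Choose $z_n\in C_c^\infty(\Gamma\Omega_0)$ with $0\le z_n\le1$ and $z_n\to1$ almost everywhere. Identity (17) holds for $z_nx$. The inequality, applied to $(1-z_n)x$, lets us pass to the limit.

**Step 3: completeness.** Let $\mathcal D$ be $\mathcal E$ or $\mathcal E_\Omega$. We claim that
$$\overline{\operatorname{span}}\{T(x,y,v):x\in\mathcal D,\ y\in\mathcal E^\circ,\ v\in H\}
=\overline{\operatorname{span}}\{\Pi(\phi_{x,y})f:x\in\mathcal D,\ y\in\mathcal E,\ f\in\Pi\}.\tag{18}$$
Call the left side $\mathcal T$. It lies in the right side, since $T(x,y,v)=\Pi(\phi_{x,y})\Lambda_ve_J$ for small $J$.

Conversely, every $y\in\mathcal E^J$ is a $C^\infty(X)$-combination of $K$-translates of the $y_\xi$. So it suffices to show that $\Pi(\phi_{x,y_\xi})f\in\mathcal T$ for all $x\in\mathcal D$ and $f\in\Pi^J$. We prove this for $f$ vanishing on $D_i$, by descending induction on $i$.

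If $i=r$, then $f$ is supported in $PJ$. By density we may assume that its support is compact modulo $U$. By (8), $\Pi(\phi_{x,y_\xi})f$ is then a finite combination of vectors $T(x,gy_\xi,f(g))$ with $g\in P$. These lie in $\mathcal T$, because $gy_\xi\in\mathcal E^\circ$.

Now suppose $f$ vanishes on $D_{i-1}$. By (12),
$$\Pi(\phi_{x,y_\xi})f=\Pi(\phi_{\omega^{-n}x,y_\xi})(1-R_i)\theta^nf+\Pi(\phi_{\omega^{-n}x,y_\xi})\theta_i^nf .$$
The first term lies in $\mathcal T$ by induction. The second tends to zero by (4) and Proposition 3(1). This proves (18).

**Step 4: the Plancherel formula.** By (18), the range of $\mathcal W_\Omega$ is the closed span of the ranges of $\Pi(\phi_{x,y})$ with $x\in\mathcal E_\Omega$. Multiplying $y$ by a cutoff function, we may also take $y\in\mathcal E_\Omega$. Transporting $x$ and $y$ to $\gamma\Omega$ by $A_\gamma$ does not change $\phi_{x,y}$. Hence all the $\mathcal W_\Omega$ have the same range, which we call $\Pi_\sigma$.

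By (17) and (18) with $\mathcal D=\mathcal E$, the space $\Pi_\sigma$ contains the range of every $\Pi(\phi_{x,y})$. The $\phi_{x,y}$ span $\mathcal C(G)$ as $\sigma$ varies, and the $\Pi_\sigma$ are mutually orthogonal. Thus $\Pi=\widehat\bigoplus_\sigma\Pi_\sigma$.

Define $C_\gamma$ on $\mathcal H_\Omega$ to be $\mathcal W_{\gamma\Omega}^{-1}\mathcal W_\Omega$. This is a unitary action of $\Gamma$ that commutes with $G$ and satisfies $\mathcal W_\sigma C_\gamma=\mathcal W_\sigma$. By construction,
$$\mathcal W_\sigma\mathcal W_\sigma^*=|\Gamma|\operatorname{pr}_{\Pi_\sigma},\qquad\mathcal W_\sigma^*\mathcal W_\sigma=\sum_\gamma C_\gamma .$$
This proves part 3.

To obtain the form of $C_\gamma$, identify $\mathcal H_{\gamma\Omega}$ with $\mathcal H_\Omega$ by $1\otimes A_\gamma$. Then $C_\gamma$ becomes a unitary operator on $\mathcal H_\Omega$ commuting with $\mathcal C(G)$. By (3), it commutes with multiplication by $1\otimes x(\chi)y(\chi)^*$ for all $x,y\in\mathcal E_\Omega$. The commutant of these multiplications consists of the measurable fields $B(\chi)\otimes1$. This proves part 2.

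**Step 5: characterization of $\mathcal W_\sigma$.** For $\eta=\eta_{\xi,v}=j(y_\xi,v)$ with $v$ smooth, the formula in part 1 follows from (15) and (17). It follows for all $\eta$ by density.

For uniqueness, let $\mathcal W'$ be the difference of two maps as in part 1. For $x,x'\in\mathcal E_\Omega$ and $y\in\mathcal E^\circ$, formulas (7) and (3) give
$$\langle\mathcal W'(\eta\otimes x'),T(x,y,v)\rangle=\big\langle\mathcal W'(\eta\otimes\langle x',x\rangle y)(1),v\big\rangle=0 .$$
The pairing with a vector $T$ attached to another element of $\Theta$ also vanishes, by (7). By Step 4, $\mathcal W'$ vanishes on each $\mathcal H_\Omega$. ∎

## 5. Proof of Theorem B

### 5.1. $\mathcal F$ maps $\mathcal C(V)$ continuously to $\mathcal S(V)$

Fix $J$, $\sigma$ and $\xi\in E^{J_M}$. Let $\ell(f)(\chi)\in\mathrm{Wh}(\sigma)$ be the partial inner product of $\mathcal F_\sigma f(\chi)$ with $y_\xi$. The $K$-translates of the $y_\xi$ span $I^J$, and only finitely many $\sigma$ have $I^J\neq0$. So it suffices to show that $\ell$ maps $\mathcal C(V)^J$ continuously to $C^\infty(X,\mathrm{Wh}_V(\sigma))$.

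The map $\ell:\Pi^J\to L^2(X,\mu;\mathrm{Wh}(\sigma))$ is bounded, and $\ell(\theta f)=\omega\,\ell(f)$ by (12). Put $Q=1-R_r$, which is multiplication by the indicator function of $PJ$. There is a constant $c_J>0$ such that
$$\ell(Qf)(\chi)=c_J\int_{U_M\backslash M}\delta_P(m)^{-1/2}\,\overline{\chi(m)}\;\eta_{\sigma(m)\xi,f(m)}\,dm .\tag{19}$$
For $f$ compactly supported modulo $U$, this follows by pairing $Qf$ with $\mathcal W_\sigma(\eta\otimes zy_\xi)$, where $z\in C^\infty(X)$. One uses the measure $c_J\delta_P(m)^{-1}dm$ for $J$-invariant functions on $U\backslash PJ$, Theorem A(1), formula (10), and the invariance of $f(m)$ under $mJ_Nm^{-1}$.

In Iwasawa coordinates, the measure on $U_M\backslash M$ is $\delta_M(m)^{-1}dm\,dk$. Since $\delta_0=\delta_M\delta_P$, estimate (6) shows that the right side of (19) defines a continuous map $\mathcal C(V)^J\to C^\infty(X,\mathrm{Wh}_V(\sigma))$. Differentiation in $\chi$ only introduces powers of $|m|$. By density, (19) holds on all of $\mathcal C(V)^J$.

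Proposition 3(2) shows that $\omega^{-n}\ell(Q\theta^nf)\to\ell(f)$ in $L^2$. Since $\theta Q=Q\theta Q$, telescoping gives
$$\ell(f)=\ell(Qf)+\sum_{n\ge0}\omega^{-n-1}\,\ell(Q\theta R_r\theta^nf).$$
The $C^k$ norms of $\omega^{-n}$ grow polynomially in $n$, while $R_r\theta^nf$ decays rapidly. Hence the series converges in $C^\infty(X,\mathrm{Wh}_V(\sigma))$, continuously in $f$.

### 5.2. $\mathcal W_\sigma$ maps the $\sigma$-part of $\mathcal S(V)$ continuously to $\mathcal C(V)$

Fix $\xi\in E$, a good $J$ with $\xi\in E^{J_M}$, and a seminorm $\nu=\nu_{p,d}$. We first show that there are $d',k,p'$ with
$$\nu\big(\mathcal W_\sigma(\eta_{\sigma(m)\xi,v}\otimes x)\big)\ll\delta_M(m)^{1/2}|m|^{d'}\|x\|_{C^k}\,p'(v)\tag{20}$$
for all $m\in M_0$, $v\in V$ and $x\in\mathcal E^J$.

For $n\geq0$, put $m_n=ma^{-n}$ and $\epsilon_n=e_{m_nJ_Nm_n^{-1}}$. Put $\epsilon_{-1}=0$ and $v_n=(\epsilon_n-\epsilon_{n-1})v$. Then $v=\sum_{n\ge0}v_n$ and $\epsilon_nv_n=v_n$.

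By (1), there are $c,C>0$ with $m_nJ_Nm_n^{-1}\subset U(C|m|-cn)$. Use (V2) when $n$ exceeds a large multiple of $|m|$, and (V1) otherwise. For every $D$ and every seminorm $p_1$, we obtain $d_1,p'$ with
$$p_1(v_n)\ll(1+n)^{-D}|m|^{d_1}p'(v).\tag{21}$$

Put $z_n(\chi)=\chi(m)\omega(\chi)^{-n}$. By (10) and (17),
$$\mathcal W_\sigma(\eta_{\sigma(m)\xi,v}\otimes x)=\sum_{n\ge0}\delta_P(m_n)^{-1/2}\,\Lambda_{v_n}\big(\phi_{z_nx,\,y_\xi}^{\,m_n}\big).$$
Now apply (5), the continuity of $x\mapsto\phi_{x,y_\xi}$, and the equality $\delta_0(m_n)/\delta_P(m_n)=\delta_M(m)$. For suitable $d_2,k,p_1$, the seminorm $\nu$ of the $n$-th term is
$$\ll\delta_M(m)^{1/2}(|m|+n)^{d_2}\|x\|_{C^k}\,p_1(v_n).$$
Summing with (21) proves (20).

Next let $\|\xi\|=1$ and $\eta\in\mathrm{Wh}_V(\sigma)$. Then
$$\eta=d_\sigma\int_{A_MU_M\backslash M}\eta_{\sigma(m)\xi,\;\eta(\sigma(m)\xi)}\,dm,$$
as one checks by pairing with any $\eta'$ and using Lemma 2. Write this integral in Iwasawa coordinates, choosing representatives $m\in M_0$ with $|m|=|m|_M$. Apply (20) to the finitely many $(K\cap M)$-translates of $\xi$. The modulus characters cancel, and the rapid decay of $\eta$ gives absolute convergence. We obtain
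$$\nu(\mathcal W_\sigma(\eta\otimes x))\le\beta(\eta)\,\|x\|_{C^k}$$
for some $k$ and some continuous seminorm $\beta$ on $\mathrm{Wh}_V(\sigma)$.

Finally, expand an element of $C^\infty(X,\mathrm{Wh}_V(\sigma))\otimes I^J$ in a Fourier series on $X$. Its coefficients decay rapidly, while the $C^k$ norms of the characters of $X$ grow polynomially. This proves the required continuity.

Together with Theorem A(3), §§5.1 and 5.2 prove Theorem B(1).

### 5.3. Extension of the Jacquet integral

For $v\in V$ and any compact open subgroup $J$, we have $\Lambda_ve_J\in\mathcal C(V)$. For $\Phi_0\in\mathrm{Wh}(\sigma)\otimes I^J$, define
$$\langle\mathcal J_\chi\Phi_0,v\rangle=\langle\Phi_0,\mathcal F_\sigma(\Lambda_ve_J)(\chi)\rangle .$$
This is independent of $J$. By §5.1 it is smooth in $\chi$ and continuous in $v$. It is $U$-equivariant because $\Lambda_{\tau(u)v}e_{uJu^{-1}}=\Pi(u)\Lambda_ve_J$.

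The formula for $\mathcal W_\sigma$ in Theorem B(2) follows from (7). Compare it with Theorem A(1) for the sections $zy$, where $z\in C^\infty(X)$ and $y\in I^\circ$. This shows that the two definitions of $\mathcal J_\chi$ agree on $\mathrm{Wh}(\sigma)\otimes I^\circ$ for almost every $\chi$, hence for every $\chi$ by continuity.

The restriction of $f\in\mathcal C(V)^J$ to $UgJ$ equals
$$\operatorname{vol}(U\backslash UgJ)\,\Pi(g^{-1})\Lambda_{f(g)}e_{gJg^{-1}}.$$
These restrictions sum absolutely to $f$ in $\mathcal C(V)^J$. Applying $\mathcal F_\sigma$ term by term gives the formula for $\mathcal F_\sigma f(\chi)$. ∎

### 5.4. Recovering Delorme's theorem

Let $\tau=\psi$ be a nondegenerate character and $V=\mathbb C$. Then $\mathcal C(V)$ is the Schwartz space of [D]. The space $\operatorname{Hom}_{U_M}(E,\psi)$ is finite-dimensional [BH], and all its elements are square-integrable [D, §3.4]. By Lemmas 1 and 2, it equals both $\mathrm{Wh}(\sigma)$ and $\mathrm{Wh}_V(\sigma)$.

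A Whittaker functional on $\pi_\chi$ is determined by its restriction to $I^\circ$ ([CS]; see [D, §4.1]). So $\mathcal J_\chi$ is the usual Jacquet functional, and Theorem B(2) identifies $\mathcal F$ and $\mathcal W$ with Delorme's maps. The relation $\mathcal W_\sigma C_\gamma=\mathcal W_\sigma$ is then the functional equation of the Jacquet integrals, which determines his operators $C^0$. His theorem follows, after adjusting normalizations and keeping one inducing datum from each conjugacy class.

## 6. Proof of Theorem C and Corollary D

Assume $(*)$. For $\alpha\in\Delta$, put $N_\alpha=N_{\Delta\setminus\{\alpha\}}$. This is a normal subgroup of $U$ containing $U_\alpha$. The next lemma is a quantitative form of the Mautner phenomenon (compare [M]). Its proof uses Weyl differencing.

**Lemma 4.** *There is a constant $C$ with the following property. If $\tau$ is any unitary representation of $U$, $n\ge1$, and $v$ is fixed by $U(-n)$, then*
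$$\|e_{U_\alpha(Cn)}v\|\le\|e_{N_\alpha(n)}v\|+Cq^{-n}\|v\| .$$

*Proof.* Grade $\operatorname{Lie}U=\bigoplus_{k\ge1}\mathfrak u_k$ by the height of relative roots, and let $U^k$ be the corresponding filtration of $U$. Then $U^k/U^{k+1}\simeq\mathfrak u_k$, and $t$ acts on this space by $\varpi^{-hk}$. By Chevalley's commutator formula, commutators induce the Lie bracket.

Put $N^k=N_\alpha\cap U^k$ and $\mathfrak n_k=N^k/N^{k+1}$. By $(*)$, the iterated brackets
$$[\dots[[\mathfrak g_\alpha,\mathfrak u_1],\mathfrak u_1],\dots,\mathfrak u_1]$$
span an ideal of $\operatorname{Lie}U$. The quotient is generated by the other simple root spaces, so this ideal is $\operatorname{Lie}N_\alpha$. Thus the brackets with $k$ entries span $\mathfrak n_k$.

Put $Y_k(n)=U_\alpha(n)N^k(n)$. Then $Y_1(n)=N_\alpha(n)$, and $Y_k(n)=U_\alpha(n)$ for large $k$. By iteration, it suffices to prove for each $k$ that
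$$\|e_{Y_{k+1}(R)}v\|\le\|e_{Y_k(n)}v\|+q^{-n}\|v\|\tag{22}$$
when $R$ is a sufficiently large fixed multiple of $n$.

Put $v'=e_{N^{k+1}(R)}v$. The group $N^k(R)/N^{k+1}(R)$ is central in $U(R)/N^{k+1}(R)$. Decompose $v'=\sum_\zeta v_\zeta$ under its characters $\zeta$. The isotypic spaces are orthogonal and $U(R)$-stable, and each $v_\zeta$ is fixed by $U(-n)$.

The components with $\zeta$ trivial on $N^k(n)$ sum to $e_{N^k(n)}v'$, and
$$\|e_{U_\alpha(R)}e_{N^k(n)}v'\|\le\|e_{Y_k(n)}v\|.$$
It therefore suffices to show that $\|e_{U_\alpha(R)}w\|\le q^{-n}$ for every $U(-n)$-fixed unit vector $w$ of a type $\zeta$ that is nontrivial on $N^k(n)$.

Choose $g_1\in U_\alpha(R)$ and $u_1,u_2,\dots\in U(-n)$ independently and uniformly. Put
$$g_{i+1}=g_i^{-1}u_ig_iu_i^{-1},\qquad c_i=\mathbb E\langle\tau(g_i)w,w\rangle .$$
Then $c_1=\|e_{U_\alpha(R)}w\|^2$. Since $w$ is fixed by $U(-n)$,
$$c_{i+1}=\mathbb E\|e_{U(-n)}\tau(g_i)w\|^2\ge\mathbb E|\langle\tau(g_i)w,w\rangle|^2\ge c_i^2 .$$
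As $g_k\in N^k(R)$, we get
$$\|e_{U_\alpha(R)}w\|^{2^k}\le c_k=\mathbb E\,\zeta(g_k).$$

Extend $\zeta$ to a character $\psi_F\circ l$ of $\mathfrak n_k$, where $l$ is linear and $\psi_F$ is a fixed nontrivial character of $F$. Measure multilinear forms by their largest coefficient in fixed bases. Since $\zeta$ is nontrivial on $N^k(n)$, we have $\|l\|\ge q^{-C_1n}$.

Up to sign, the image of $g_k$ in $\mathfrak n_k$ is the iterated bracket of the images of $g_1,u_1,\dots,u_{k-1}$. Rescale these variables by powers of $t$. This gives
$$c_k=\mathbb E\,\psi_F(\mathsf b(z_1,\dots,z_k)),$$
where the $z_i$ are independent and uniform in fixed compact open subgroups, and $\mathsf b$ is multilinear. Because the brackets span $\mathfrak n_k$, we have $\|\mathsf b\|\ge q^{R-C_2n}$.

Put $\varepsilon=\|\mathsf b\|^{-1/k}$, and substitute the variables $z_k,\dots,z_2$ one at a time. Outside an event of probability $O(\varepsilon)$, each substitution multiplies the norm by at least $\varepsilon$. To see this, look at a linear form in the substituted variable that contains a largest coefficient. Outside these events, the remaining linear form in $z_1$ has norm at least $\|\mathsf b\|^{1/k}$. When this is large, the average over $z_1$ vanishes.

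Thus $c_k\ll q^{-(R-C_2n)/k}$. Taking $R/n$ large proves (22). ∎

### 6.1. Construction of a Schwartz model

Let $\tau$ be nondegenerate. Put
$$s_n(v)=\|v-e_{U(-n)}v\|+\sum_{\alpha\in\Delta}\|e_{N_\alpha(n)}v\|,\qquad p_d(v)=\|v\|+\sup_{n\ge1}n^ds_n(v).$$
Let $V$ be the set of $v$ with $p_d(v)<\infty$ for all $d$. The $p_d$ are lower semicontinuous on $H$, so $V$ is a Fréchet space.

The projections $e_{N_\alpha(n)}$ commute with $U(n)$ and with each other. Hence the vectors
$$\prod_\alpha(1-e_{N_\alpha(n)})\,e_{U(-n)}v$$
lie in $V$. They converge to $v$ by nondegeneracy, so $V$ is dense.

Let $u\in U(n)$ and $k\ge Cn$. By (1), we have $s_k(\tau(u)v)\le s_{\lfloor k/C\rfloor}(v)$. For smaller $k$, use $s_k(\tau(u)v)\ll\|v\|$. Hence $p_d(\tau(u)v)\ll n^dp_d(v)$, which is (V1). By lower semicontinuity, the same bound holds for averages over compact subgroups of $U(n)$.

For $v\in V$, the norm $\|v-e_{U(-n)}v\|$ decays rapidly by definition. Lemma 4, applied to $e_{U(-n)}v$, gives
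$$\|e_{U_\alpha(Cn)}v\|\le s_n(v)+Cq^{-n}\|v\|.$$
So (V2) and (V3) hold when $p$ is the Hilbert norm. They follow for every $p_d$ from (V1) and the interpolation inequality $p_d(v)^2\ll\|v\|\,p_{2d}(v)$. Finally, (V1) and (V2) imply that the action on $V$ is continuous. This proves Theorem C(1).

### 6.2. Decomposition of an arbitrary representation

Let $v$ be fixed by $U_\alpha$. Apply Lemma 4 to $e_{U(-n)}v$ and let $n\to\infty$. This gives $\lim_n\|e_{N_\alpha(n)}v\|\ge\|v\|$. Hence
$$H^{U_\alpha}=H^{N_\alpha}.\tag{23}$$

Let $E_\alpha$ be the orthogonal projection onto this space. It commutes with $U$, because $N_\alpha$ is normal. It also lies in the von Neumann algebra generated by $\tau(U)$. Thus the $E_\alpha$ commute with each other. Define $\tau_S$ to be the restriction of $\tau$ to the range of
$$\prod_{\alpha\notin S}E_\alpha\prod_{\alpha\in S}(1-E_\alpha).$$
Then $\tau=\bigoplus_S\tau_S$. Each $\tau_S$ is trivial on $N_S$ and nondegenerate on $U\cap M_S$.

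By induction in stages, $\operatorname{Ind}_U^G\tau_S$ is parabolically induced through $P_S$ from $\operatorname{Ind}_{U\cap M_S}^{M_S}\tau_S$. Apply Theorem A to $M_S$. Unitary induction commutes with direct integrals. For almost every $\chi$, the class of the representation of $G$ induced from $\sigma\otimes\chi$ is independent of the parabolic subgroup with Levi $M$. This proves Theorem C(2).

Each summand in that formula is an integral, with constant multiplicity, against Haar measure on a torus $X$. That measure is equivalent to $\mu$. This gives Theorem C(3) for representations induced from $U$. For a closed subgroup of $U$, first induce to $U$. ∎

### 6.3. Proof of Corollary D

Suppose that $\tau=\operatorname{Ind}_{U'}^U\rho$ is degenerate. By (23), some $N_\alpha$ has nonzero fixed vectors. These form a subrepresentation, so there is a smooth $N_\alpha$-fixed vector $\phi$ with $\phi(1)\ne0$.

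The function $\|\phi(\cdot)\|$ is a nonzero constant on $U'N_\alpha U(-n)$ for large $n$. Since it is square-integrable, $U'\backslash U'N_\alpha$ has finite volume. This quotient of unipotent algebraic groups is an affine space with its Haar measure. It must therefore be a point, so $N_\alpha\subset U'$.

It follows that $\rho(N_\alpha)$ fixes $\phi(1)$. Since $\operatorname{Lie}N_\alpha$ is graded, we get $\kappa(\mathsf f,\operatorname{Lie}N_\alpha)=0$. Thus $\mathsf f$ lies in the parabolic subalgebra with nilradical $\operatorname{Lie}N_\alpha$.

Then $\operatorname{ad}\mathsf f$ is a nilpotent endomorphism of the nonzero space $\operatorname{Lie}N_\alpha\subset\mathfrak g_{\ge1}$. But $\operatorname{ad}\mathsf f$ is injective on $\mathfrak g_{\ge1}$, by the representation theory of $\mathfrak{sl}_2$. This contradiction shows that $\tau$ is nondegenerate. Theorem C(1) supplies the Schwartz model. ∎
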